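\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\ow}{ow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Four-cycles in weakly quasi-random oriented graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented graph that avoids the oriented four-cycle must have a noticeably uneven orientation. Amini, Griffiths and Huc made this precise: if it has $n$ vertices and $e$ arcs, then some vertex sets $A,B$ satisfy $e(A,B)\ge e^2/32n^2$ and $e(B,A)\le e(A,B)/2$.

We prove their theorem by a single double count. The argument gives $e(A,B)\ge e^2/2n^2$ and $e(B,A)=0$, which confirms a conjecture of the same authors, and an example shows that in this form the constant $1/2$ is optimal. Small variations of the argument count the four-cycles and find oriented cycles of every greater even length.
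\end{abstract}

\section{Introduction}

The theory of quasi-randomness ties the small subgraphs of a graph to the distribution of its edges between large sets. It was developed for graphs by Thomason \cite{Tho} and by Chung, Graham and Wilson \cite{CGW}, for tournaments by Chung and Graham \cite{CG}, and for oriented graphs by Griffiths \cite{Gri}. The equivalences at its centre concern dense graphs. Amini, Griffiths and Huc \cite{AGH} (see also their earlier note \cite{AGH08}) found a statement of this kind that also applies to sparse graphs: a mild balance condition on the orientation forces an oriented four-cycle. The purpose of this note is to prove a stronger form of their theorem in a few lines.

We follow the notation of \cite{AGH}. Let $D$ be an oriented graph, that is, a directed graph without loops, multiple arcs or pairs of opposite arcs. It has vertex set $V$, of size $n\ge1$, and $e(D)$ arcs. In an \emph{oriented cycle} all arcs point the same way around the cycle. Given sets $A,B\subseteq V$, which may overlap, $e(A,B)$ counts the arcs with tail in $A$ and head in $B$. The sizes of the largest \emph{biased} subgraph and the largest \emph{one-way} subgraph of $D$ are
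\begin{align*}
\bias(D)&=\max\{e(A,B): A,B\subseteq V,\ e(B,A)\le e(A,B)/2\},\\
\ow(D)&=\max\{e(A,B): A,B\subseteq V,\ e(B,A)=0\}.
\end{align*}
Clearly $\ow(D)\le\bias(D)$.

The main theorem of \cite{AGH}, Theorem 1.1 there, says that for some absolute constant $\ep>0$ the condition $\bias(D)<\ep e(D)^2/n^2$ forces an oriented four-cycle. It is proved with $\ep=1/32$. Conjecture 7.3 of that paper asserts that $\bias(D)$ may be replaced by $\ow(D)$. Both statements are contained in the following.

\begin{theorem}\label{four}
If $D$ has no oriented four-cycle, then
\[
\bias(D)\ \ge\ \ow(D)\ \ge\ \frac{e(D)^2}{2n^2}.
\]
\end{theorem}

\begin{remark}
The random constructions of \cite[Section 4]{AGH} show that $e(D)^2/n^2$ is the correct order of magnitude. For $\ow(D)$ the constant $1/2$ is also correct, by Proposition \ref{example}.
\end{remark}

The only earlier proof of the bound on $\bias(D)$ that we know is that of Amini, Griffiths and Huc. It has three stages, each of which invokes the hypothesis. A lemma first supplies many paths $x\to y\to u$. After the vertices that start few such paths are discarded, the paths are traded for configurations $x\to y\leftarrow u$. Finally $x$ and $u$ exchange roles, and a second trade gives a path from $u$ back to $x$. We borrow the exchange of $x$ and $u$ from that proof. The new point is to look at the vertices that \emph{cannot} be reached from $x$ in two steps. These form a one-way pair with the out-neighbourhood of $x$ in every oriented graph. As a result, no paths need to be counted, no vertices discarded and no trades made.

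The same idea applies to longer cycles. The case $k=3$ of the next result implies the six-cycle theorem \cite[Theorem 1.2]{AGH}.

\begin{theorem}\label{even}
Let $k\ge2$. If $D$ has no oriented cycle of length $2k$, then $\ow(D)\ge e(D)^2/(8k^2n^2)$.
\end{theorem}

It also gives the counting theorem \cite[Theorem 1.5]{AGH}, now for every $\ep<1/2$.

\begin{theorem}\label{count}
Let $0<\ep<1/2$. If $\bias(D)\le\ep e(D)^2/n^2$, then the number of oriented four-cycles in $D$ is at least $(1-2\ep)^2e(D)^4/(16n^4)$.
\end{theorem}

Section \ref{secfour} contains the proofs of Theorems \ref{four} and \ref{count}, and Section \ref{seceven} that of Theorem \ref{even}. The example is in Section \ref{secex}, and Section \ref{secend} lists some remaining questions. None of the proofs uses a result of \cite{AGH}.

\section{Oriented Four-Cycles}\label{secfour}

Write $\Gamma^+(x)$ and $\Gamma^-(x)$ for the out- and in-neighbourhoods of a vertex $x$, and $d^+(x)$ and $d^-(x)$ for their sizes. Let $\Gamma^{++}(x)$ be the set of vertices that receive an arc from $\Gamma^+(x)$.

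A \emph{cherry} is an ordered triple $(x,y,u)$ with $x\to y\leftarrow u$, where $x=u$ is allowed. As in the classical argument for undirected four-cycles \cite{KST}, the Cauchy--Schwarz inequality shows that the number of cherries is
\begin{equation}\label{cherries}
\sum_{y\in V}d^-(y)^2\ \ge\ \frac{e(D)^2}{n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{four}]
For each vertex $x$ let $A_x=V\setminus\Gamma^{++}(x)$. No arc goes from $\Gamma^+(x)$ to $A_x$, so the number of cherries $(x,y,u)$ with $u\notin\Gamma^{++}(x)$ is
\begin{equation}\label{key}
\sum_{x\in V}e(A_x,\Gamma^+(x))\ \le\ n\ow(D).
\end{equation}
By symmetry, at most $n\ow(D)$ cherries have $x\notin\Gamma^{++}(u)$. Every cherry is of one of these two kinds. Otherwise there would be a closed walk $x\to v\to u\to w\to x$, and this is an oriented four-cycle because $D$ has no loops or opposite arcs. Hence $2n\ow(D)\ge e(D)^2/n$, by \eqref{cherries}.
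\end{proof}

To count four-cycles, we replace $A_x$ by the set of vertices reached from $x$ by relatively few paths of length two. Put
\[
d^{++}(x,u)=|\Gamma^+(x)\cap\Gamma^+(u)|,\qquad d^{+-}(x,u)=|\Gamma^+(x)\cap\Gamma^-(u)|.
\]
These count the cherries $(x,y,u)$ and the paths $x\to y\to u$, respectively.

\begin{proof}[Proof of Theorem \ref{count}]
Let $A'_x=\{u: d^{+-}(x,u)\le d^{++}(x,u)/2\}$. Summing this inequality over $u\in A'_x$ gives $e(\Gamma^+(x),A'_x)\le e(A'_x,\Gamma^+(x))/2$, and so $e(A'_x,\Gamma^+(x))\le\bias(D)$. Thus at most $n\bias(D)$ cherries $(x,y,u)$ have $u\in A'_x$, and the same bound holds for those with $x\in A'_u$. Let $P$ be the set of ordered pairs $(x,u)$ with $u\notin A'_x$ and $x\notin A'_u$. By \eqref{cherries},
\[
\sum_{(x,u)\in P}d^{++}(x,u)\ \ge\ \frac{e(D)^2}{n}-2n\bias(D)\ \ge\ (1-2\ep)\frac{e(D)^2}{n}.
\]
Since $|P|\le n^2$, the Cauchy--Schwarz inequality now gives
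\[
\sum_{x,u\in V}d^{+-}(x,u)\,d^{+-}(u,x)\ \ge\ \frac14\sum_{(x,u)\in P}d^{++}(x,u)^2\ \ge\ \frac{(1-2\ep)^2e(D)^4}{4n^4}.
\]
The sum on the left is four times the number of oriented four-cycles.
\end{proof}

\section{Longer Oriented Cycles}\label{seceven}

A closed walk of length six or more may repeat a vertex, so we arrange to have several choices at each step. For $B\subseteq V$ and an integer $t\ge2$, let $N_t(B)$ be the set of vertices with at least $t$ in-neighbours in $B$. The random sampling in the next lemma is adapted from the proof of \cite[Proposition 6.3]{AGH}.

\begin{lemma}\label{sample}
Every $B\subseteq V$ satisfies $e(V\setminus N_t(B),B)\le 3t\ow(D)$.
\end{lemma}

\begin{proof}
Form $B'$ by keeping each vertex of $B$ independently with probability $1/t$, and let $A'$ be the set of vertices with no in-neighbour in $B'$. Then $e(A',B')\le\ow(D)$. Consider an arc $u\to y$ with $u\notin N_t(B)$ and $y\in B$. The vertex $u$ has at most $t-1$ in-neighbours in $B$, and $y$ is not one of them. So the arc goes from $A'$ to $B'$ with probability at least $\frac1t(1-\frac1t)^{t-1}\ge\frac1{3t}$. Taking expectations proves the lemma.
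\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Suppose that $\ow(D)<e(D)^2/(8k^2n^2)$, and set $t=2k$. For each vertex $x$ define
\[
R_1(x)=\Gamma^+(x),\qquad R_{i+1}(x)=N_t(R_i(x))\quad(i\ge1).
\]
Call a cherry $(x,y,u)$ \emph{good} if, for $1\le i\le 2k-2$, the set $R_i(x)$ contains $y$ when $i$ is odd and contains $u$ when $i$ is even. The condition always holds for $i=1$. Fix $x$ and $i\ge2$, and count the cherries $(x,y,u)$ for which it first fails at $i$.

If $i$ is even, then $u\to y$ is an arc from $V\setminus N_t(R_{i-1}(x))$ to $R_{i-1}(x)$. By Lemma \ref{sample} there are at most $3t\ow(D)$ such arcs.

If $i$ is odd, then $y\in\Gamma^+(x)\setminus R_i(x)$, and $u$ is one of the fewer than $t$ in-neighbours of $y$ in $R_{i-1}(x)$. This leaves at most $t\,d^+(x)$ possibilities. Moreover $d^+(x)\le\ow(D)$, since no arc goes from $\Gamma^+(x)$ to $x$.

Summing over $x$ and $i$, at most $4t(k-1)n\ow(D)$ cherries are not good. Inequality \eqref{key} holds in every oriented graph, so at most $n\ow(D)$ cherries have $x\notin\Gamma^{++}(u)$. These two bounds add up to at most $8k^2n\ow(D)<e(D)^2/n$. By \eqref{cherries}, some good cherry $(x,y,u)$ therefore has $x\in\Gamma^{++}(u)$.

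Fix a path $u\to z\to x$. Its three vertices are distinct because $D$ is oriented. Put $v_{2k-2}=u\in R_{2k-2}(x)$. For $i=2k-3,\dots,1$ in turn, choose an in-neighbour $v_i\in R_i(x)$ of $v_{i+1}$ that is different from $x,z,v_{i+1},\dots,v_{2k-2}$. This is possible, as there are at least $2k$ candidates and at most $2k-1$ vertices to avoid. Then
\[
x\to v_1\to\dots\to v_{2k-2}\to z\to x
\]
is an oriented cycle of length $2k$.
\end{proof}

\section{Examples}\label{secex}

For $d\ge1$, let $D_d$ have vertex set $\mathbb{Z}_{4d+1}$, with an arc from each vertex $v$ to each of $v+1,\dots,v+d$. These circulants are familiar from the work of Behzad, Chartrand and Wall \cite{BCW} on directed girth. Four consecutive arcs advance by between $4$ and $4d$ positions, so $D_d$ has no oriented four-cycle. Also $e(D_d)^2/n^2=d^2$. Letting $d\to\infty$ in the next proposition shows that the bound on $\ow(D)$ in Theorem \ref{four} fails with any constant larger than $1/2$.

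\begin{proposition}\label{example}
$\ow(D_d)\le (d+1)^2/2+3d$.
\end{proposition}

\begin{proof}
Put $h=d+1$, and suppose that $e(B,A)=0$. The set $A\cap B$ spans no arc, so its elements are at least $h$ apart around the circle and there are at most three of them. Removing them from $A$ loses at most $3d$ arcs. It therefore suffices to prove $e(A,B)\le h^2/2$ when $A$ and $B$ are disjoint and non-empty.

Read the elements of $A\cup B$ in cyclic order, and cut wherever an element of $B$ is followed by an element of $A$. Each resulting \emph{block} consists of some number $a$ of elements of $A$ followed by some number $b$ of elements of $B$. Since $e(B,A)=0$, each block is followed by at least $d$ consecutive vertices outside $A\cup B$. No arc can jump such a gap, so every arc from $A$ to $B$ runs forwards within a block.

Within a block, an arc from the $i$th last element of $A$ to the $j$th element of $B$ requires $i+j\le h$. Associate with this arc the square $[i-1,i]\times[j-1,j]$. The contribution of the block to $e(A,B)$ is then at most the area of
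\[
T\cap([0,a]\times[0,b]),\qquad\text{where } T=\{(\xi,\eta):\xi,\eta\ge0,\ \xi+\eta\le h\}.
\]
This area is at most $h^2/2$, which settles the case of one block. It is also at most $s^2/4$, where $s=a+b$ is the size of the block.

With two or more blocks, the sizes sum to at most $2d+1<2h$. If every size is at most $h$, then $e(A,B)\le h\cdot2h/4=h^2/2$. Otherwise take a block of size $s=a+b>h$. Its rectangle misses two disjoint corners of $T$, which are isosceles right triangles with legs $p=\max(h-a,0)$ and $q=\max(h-b,0)$. Their total area is
\[
\frac{p^2+q^2}{2}\ \ge\ \frac{(p+q)^2}{4}\ \ge\ \frac{(2h-s)^2}{4}.
\]
The other blocks have total size at most $2h-s$, so together they contribute at most $(2h-s)^2/4$. Again $e(A,B)\le h^2/2$.
\end{proof}

\section{Concluding Remarks}\label{secend}

The proof of Theorem \ref{four} locates the large one-way subgraph: it is given by one of the $n$ pairs $(V\setminus\Gamma^{++}(x),\Gamma^+(x))$, and so it can be found in polynomial time. Proposition \ref{example} says nothing about biased subgraphs that are not one-way, which leaves the following question.

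\begin{question}
What is the largest $c$ such that $\bias(D)\ge c\,e(D)^2/n^2$ whenever $D$ has no oriented four-cycle?
\end{question}

For $k\ge3$, Theorem \ref{even} is probably not of the right order for sparse graphs. Amini, Griffiths and Huc \cite[Conjecture 1.4]{AGH} predict that the absence of an oriented $2k$-cycle forces $\bias(D)\ge \ep_k\, e(D)^{k/(k-1)}/n^{2/(k-1)}$ for some $\ep_k>0$. Our argument does not reach that bound. Nor does it, as written, recover their estimate for the number of six-cycles \cite[Theorem 1.6]{AGH}.

\end{document}
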